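\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tits}{Tits}
\DeclareMathOperator{\HH}{H}
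\DeclareMathOperator{\CC}{C}
\newcommand{\RH}{\widetilde{\HH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\title[Forests and the Steinberg module]{Forests and the Steinberg module for the automorphism group of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Himes--Miller--Nariman--Putman proved that the homology of $\Aut(F_n)$ with coefficients in its Steinberg module vanishes in degrees $0$ and $1$. We give a short proof that it vanishes in every degree. It follows that the Steinberg module is not the dualizing module for any $n \geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ denote the free group of rank $n \geq 2$. By work of Bestvina--Feighn \cite{BF}, the group $\Aut(F_n)$ satisfies a twisted form of Poincar\'e duality: it has a {\em dualizing module} $\bbD$ with
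\begin{equation}
\label{eqn:duality}
\HH^{2n-2-i}(\Aut(F_n);V) \cong \HH_i(\Aut(F_n);V \otimes_{\Q} \bbD)
\end{equation}
for all $i$ and all $\Q[\Aut(F_n)]$-modules $V$. The dualizing modules of $\SL_n(\Z)$ and of the mapping class group are the reduced homology of the Tits building \cite{BorelSerre} and of the curve complex \cite{Harer}, and it is natural to look for a similar description of $\bbD$.\footnote{For a description of a different kind in the case of $\Out(F_n)$, see Wade--Wasserman \cite{WW}.}

\subsection{The Steinberg module}
Write $\Tits(F_n)$ for the {\em free factor complex}, the order complex of the poset of free factors $1 \subsetneq H \subsetneq F_n$. It has dimension $n-2$, and its top homology
\[\St(F_n) = \RH_{n-2}(\Tits(F_n);\Q)\]
is called the {\em Steinberg module}. Hatcher--Vogtmann \cite{HV} showed that $\Tits(F_n)$ is spherical and asked whether $\St(F_n) \cong \bbD$.

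The main theorem of Himes--Miller--Nariman--Putman \cite{HMNP} says that the group $\HH_i(\Aut(F_n);\St(F_n))$ is zero for $n \geq 2$ and $i \in \{0,1\}$. Together with a computer calculation of Gerlits \cite{Gerlits}, this gives a negative answer for $n=5$. They conjectured that the answer is negative for all $n$, with possible exceptions in low rank \cite[\S 1.3]{HMNP}.

\subsection{Main theorem}
We give a short proof of their theorem, and the proof works in all degrees at once.

\begin{maintheorem}
\label{maintheorem:vanishing}
For all $n \geq 2$ and all $i \geq 0$, we have $\HH_i(\Aut(F_n);\St(F_n)) = 0$.
\end{maintheorem}

Taking $V = \Q$ and $i=2n-2$ in \eqref{eqn:duality} gives $\HH_{2n-2}(\Aut(F_n);\bbD) \cong \Q$. Their conjecture follows, with no exceptions and no computer calculation:

\begin{corollary}
For every $n \geq 2$, the modules $\St(F_n)$ and $\bbD$ are not isomorphic.
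\end{corollary}

\subsection{Earlier work}
The proof in \cite{HMNP} goes through a presentation of $\St(F_n)$. Its generators and relations are systems of $2$-spheres in a $3$-manifold, and each is reversed by a diffeomorphism that exchanges two spheres. Most of the work lies in showing that the relations suffice. This takes connectivity estimates for a series of auxiliary complexes and a theory of locally injective maps.

Aygun--Miller \cite{AM} extended the degree theorem of Hatcher--Vogtmann \cite{HVCerf} to the sphere complex. Br\"uck--Miller--Piterman \cite[\S 1.5]{BMP} point out that this extension yields partial resolutions of $\St(F_n)$. That route also rests on a connectivity estimate.

\subsection{Our approach}
We need no connectivity estimates. Apart from standard facts about spheres and posets, we use only the contractibility of two sphere complexes (Theorems \ref{theorem:hatcher} and \ref{theorem:hv}). Both results date from the 1990s, and both are also taken as given in \cite{HMNP}.

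Call a sphere system {\em arboreal} if it cuts the manifold into simply connected pieces and its dual graph becomes a forest when the base vertex is deleted. We will see that adding the arboreal systems to a model of $\Tits(F_n)$ produces a contractible complex, so these systems span a projective resolution of $\St(F_n)$. A leaf of the forest is joined to the base vertex by at least two edges, and exchanging two such edges reverses orientation. The coinvariants of the entire resolution therefore vanish.

\begin{remark}
The new ingredient is the arboreal complex of \S \ref{section:arboreal}. The exchange of two spheres is taken from \cite[\S 13]{HMNP}, and is also the familiar reason that multiple edges vanish in Kontsevich's graph complex. Resolving a Steinberg module by relative chains and taking coinvariants follows Broaddus \cite{Broaddus} and Church--Farb--Putman \cite{CFP}. We filter by the valence of the base vertex, which is equivalent to the degree of \cite{HVCerf}. Models like the one in Lemma \ref{lemma:model} appear in \cite{HV, BG, BMP}, and Br\"uck \cite{Brueck} uses filtrations of a similar kind to thicken the boundary of Outer space.
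\end{remark}

\subsection{Outline}
We collect background in \S \ref{section:spheres} and prove that the arboreal complex is contractible in \S \ref{section:arboreal}. The resolution is in \S \ref{section:resolution}, and Theorem \ref{maintheorem:vanishing} is proved in \S \ref{section:mainproof}.

\section{The sphere complex}
\label{section:spheres}

This section recalls what we need about spheres and relates them to free factors.

\subsection{Basic definitions}
Let $M_{k,c}$ be the result of deleting $c \geq 1$ open balls from $S^3 \,\#\, (S^1 \times S^2)^{\# k}$. An embedded $2$-sphere in its interior is {\em essential} if it neither bounds a ball nor is parallel to a boundary component. The {\em sphere complex} $\cS(M_{k,c})$ has a vertex for each isotopy class of essential sphere. A nonempty set of vertices is a simplex if it has disjoint representatives. This complex is finite-dimensional.

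Fix $n \geq 2$ for the rest of the paper. Set $M = M_{n,1}$ and $\cS = \cS(M)$, choose $\ast \in \partial M$, and identify $F_n$ with $\pi_1(M,\ast)$.

\begin{definition}
Let $\sigma$ be a simplex of $\cS$. Remove from $M$ the interiors of disjoint collars $S \times [0,1]$ of the spheres $S \in \sigma$. The components that remain are the {\em pieces} of $\sigma$, and the one containing $\ast$ is the {\em base piece}. The {\em dual graph} $\Gamma(\sigma)$ has a vertex for each piece and an edge for each collar. The {\em base vertex} is the one given by the base piece, and the {\em valence} of a piece is that of its vertex.
\end{definition}

We use the following standard facts, which go back to Laudenbach \cite{Laudenbach}; see also \cite{Hatcher} and \cite[\S 2]{HVRevised}.
\begin{itemize}
\item[(S1)] The union of disjoint spheres representing a simplex is unique up to ambient isotopy fixing $\partial M$. Every piece is diffeomorphic to some $M_{k,c}$.
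\item[(S2)] The link of a simplex of $\cS$ is the join of the sphere complexes of its pieces.
\item[(S3)] Each element of $\Aut(F_n)$ is induced by a diffeomorphism of $M$ fixing $\partial M$ pointwise, and the action of such a diffeomorphism on $\cS$ depends only on the induced automorphism. Thus $\Aut(F_n)$ acts on $\cS$.
\end{itemize}
By van Kampen's theorem, if a connected manifold is assembled from pieces and collars, then its fundamental group is the free product of those of the pieces and that of the dual graph. In particular, the fundamental group of the base piece of $\sigma$ is a free factor of $F_n$. We denote it by $\Upsilon(\sigma)$. It can only grow when spheres are deleted from $\sigma$.

\begin{lemma}
\label{lemma:valence}
A simply connected piece other than the base piece has valence at least $3$.
\end{lemma}
\begin{proof}
Such a piece is $M_{0,c}$, where $c$ is its valence. If $c=1$, then a sphere of the system bounds a ball. If $c=2$, then the piece is $S^2 \times [0,1]$. Its two ends come from different spheres since $M$ is not closed, and these spheres are isotopic. Neither case is allowed.
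\end{proof}

\subsection{Contractibility}
Here are the two theorems on which the proof rests.\footnote{The revision \cite{HVRevised} of \cite{HV} corrects a lemma about nonseparating systems, which we do not use. Both theorems can be found there, in Theorem 2.1 and Lemma 2.3.}

\begin{theorem}[{Hatcher \cite[\S 2]{Hatcher}}]
\label{theorem:hatcher}
If $k,c \geq 1$, then $\cS(M_{k,c})$ is contractible.
\end{theorem}

\begin{theorem}[{Hatcher--Vogtmann \cite[Theorem 2.1]{HV}}]
\label{theorem:hv}
Let $H$ be a proper free factor of $F_n$. The subcomplex of $\cS$ formed by the simplices $\sigma$ with $H \subset \Upsilon(\sigma)$ is contractible.
\end{theorem}

\subsection{A model for the free factor complex}
Let $\cS'$ be the subcomplex of $\cS$ formed by the simplices $\sigma$ with $\Upsilon(\sigma) \neq 1$.

\begin{lemma}
\label{lemma:model}
There is an $\Aut(F_n)$-equivariant map $\cS' \to \Tits(F_n)$ that is a homotopy equivalence.
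\end{lemma}
\begin{proof}
For a single sphere $S$, either the dual graph is a loop or there is a non-base piece of valence $1$, which is not simply connected by Lemma \ref{lemma:valence}. In both cases $\Upsilon(\{S\}) \neq F_n$. Hence $\Upsilon$ is an equivariant order-reversing map from the poset of simplices of $\cS'$ to the poset of nontrivial proper free factors. For each such factor $H$, the fiber $\{\sigma \mid H \subset \Upsilon(\sigma)\}$ is contractible by Theorem \ref{theorem:hv}. Quillen's fiber lemma \cite[Proposition 1.6]{Quillen} says that a map of posets whose fibers of this form are contractible is a homotopy equivalence.
\end{proof}

\section{The arboreal complex}
\label{section:arboreal}

We now enlarge $\cS'$ to a contractible complex.

\subsection{Arboreal simplices}
For a simplex $\sigma$ of $\cS$, let $\Gamma^{\circ}(\sigma)$ be the graph obtained from $\Gamma(\sigma)$ by deleting the base vertex and all edges that meet it.

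\begin{definition}
A simplex $\sigma$ of $\cS$ is {\em arboreal} if all its pieces are simply connected and $\Gamma^{\circ}(\sigma)$ is a forest, possibly empty. The {\em arboreal complex} $\cA$ consists of the simplices of $\cS'$ together with the arboreal simplices.
\end{definition}

\begin{lemma}
$\cA$ is an $\Aut(F_n)$-invariant subcomplex of $\cS$.
\end{lemma}
\begin{proof}
Invariance is clear. Delete a sphere from an arboreal simplex $\sigma$. If its edge is a loop, then this loop is at the base vertex, so the resulting face lies in $\cS'$. Otherwise two simply connected pieces merge into a simply connected piece. The forest $\Gamma^{\circ}(\sigma)$ either loses a vertex and the edges at that vertex, or has an edge contracted. It remains a forest, so the face is arboreal.
\end{proof}

\subsection{Contractibility}
The following is the key to the paper.

\begin{proposition}
\label{proposition:contractible}
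$\cA$ is contractible.
\end{proposition}
\begin{proof}
By Theorem \ref{theorem:hatcher}, it suffices to deformation retract $\cS$ onto $\cA$. Call a simplex of $\cS$ {\em bad} if it is not in $\cA$. The {\em rim} $\rho(\sigma)$ of a simplex $\sigma$ is the face formed by the spheres whose edges meet the base vertex. It has the same base piece as $\sigma$, and it is its own rim.

\begin{step}
\label{step:rim}
A simplex is bad if and only if its rim is bad. For each bad rim $\tau$, there is a contractible subcomplex $L(\tau)$ of the link of $\tau$ such that the simplices with rim $\tau$ are exactly the $\tau \cup \eta$ with $\eta$ empty or a simplex of $L(\tau)$.
\end{step}

Let $\sigma$ have rim $\tau$, and let $Y_1,\ldots,Y_r$ be the non-base pieces of $\tau$. These correspond to the components of $\Gamma^{\circ}(\sigma)$: each $Y_j$ is assembled from the pieces and collars of $\sigma$ in one component. By van Kampen's theorem, $Y_j$ is simply connected exactly when that component is a tree of simply connected pieces. So $\sigma$ is bad if and only if the base piece is simply connected and some $Y_j$ is not. This condition depends only on $\tau$.

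The simplices with rim $\tau$ are obtained from $\tau$ by adding spheres inside the $Y_j$. By (S2), we can therefore take
\[L(\tau) = \cS(Y_1) \ast \cdots \ast \cS(Y_r).\]
If $\tau$ is bad, then one of these factors is contractible by Theorem \ref{theorem:hatcher}, and hence so is $L(\tau)$.

\begin{step}
\label{step:valence}
Write $v(\sigma)$ for the valence of the base vertex of $\Gamma(\sigma)$. Let $\sigma$ be bad, and let $\sigma'$ be a face obtained by deleting one sphere of $\rho(\sigma)$. Then either $\sigma'$ lies in $\cS'$ or $v(\sigma') > v(\sigma)$.
\end{step}

If the edge of the deleted sphere is a loop, or if it leads to a piece that is not simply connected, then $\sigma'$ lies in $\cS'$. Otherwise it leads to a simply connected non-base piece. That piece has valence $c \geq 3$ by Lemma \ref{lemma:valence}, and $v(\sigma') = v(\sigma)+c-2 > v(\sigma)$.

\begin{step}
The complex $\cS$ deformation retracts onto $\cA$.
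\end{step}

Let $\cA_p$ consist of $\cA$ and the bad simplices $\sigma$ with $v(\sigma) \geq p$. Deleting a sphere outside the rim does not change the rim or $v$, so Step \ref{step:valence} shows that $\cA_p$ is a subcomplex. We have $\cA_0 = \cS$, and since $\cS$ is finite-dimensional we have $\cA_p = \cA$ for large $p$.

Sort the simplices of $\cA_p$ that are not in $\cA_{p+1}$ according to their rims. By Steps \ref{step:rim} and \ref{step:valence}, we obtain $\cA_p$ from $\cA_{p+1}$ by attaching, for each bad rim $\tau$ with $v(\tau)=p$, the complex $\tau \ast L(\tau)$ along its subcomplex $\partial \tau \ast L(\tau)$. Both of these are contractible because $L(\tau)$ is, so the first deformation retracts onto the second. Different rims contribute disjoint sets of new simplices, so these retractions combine to a deformation retraction of $\cA_p$ onto $\cA_{p+1}$. The proposition follows.
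\end{proof}

\section{A resolution of the Steinberg module}
\label{section:resolution}

Define
\[P_i = \CC_{n-1+i}(\cA,\cS';\Q).\]
No arboreal simplex lies in $\cS'$, so $P_i$ is spanned by the oriented arboreal simplices with $n+i$ spheres.

\subsection{Projectivity}
We first check that these modules can be used to compute homology.

\begin{lemma}
\label{lemma:projective}
Each $P_i$ is a projective $\Q[\Aut(F_n)]$-module, and $P_i = 0$ for $i<0$.
\end{lemma}
\begin{proof}
Let $\sigma$ be arboreal. Define $q\colon M \to \Gamma(\sigma)$ by collapsing each piece to its vertex and projecting each collar to its edge. The pieces are simply connected, so $q_{\ast}$ is an isomorphism on fundamental groups. Thus $\Gamma(\sigma)$ has rank $n$ and has at least $n$ edges. This gives the second claim.

Suppose that $f \in \Aut(F_n)$ stabilizes $\sigma$. By (S3) and (S1), it is induced by a diffeomorphism that permutes the pieces and collars of $\sigma$. This diffeomorphism determines an automorphism $g$ of $\Gamma(\sigma)$ fixing the base vertex, and $f = q_{\ast}^{-1} g_{\ast} q_{\ast}$. There are only finitely many choices for $g$, so the stabilizer of $\sigma$ is finite. Hence $P_i$ is a direct sum of modules induced from rational representations of finite subgroups. Such modules are projective by Maschke's theorem.
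\end{proof}

\subsection{Exactness}
We can now assemble the resolution.

\begin{theorem}
\label{theorem:resolution}
The modules $P_i$ form a projective resolution
\[\cdots \longrightarrow P_2 \longrightarrow P_1 \longrightarrow P_0 \longrightarrow \St(F_n) \longrightarrow 0.\]
\end{theorem}
\begin{proof}
Proposition \ref{proposition:contractible} and Lemma \ref{lemma:model} give equivariant isomorphisms
\[\HH_i(P_{\bullet}) = \HH_{n-1+i}(\cA,\cS';\Q) \cong \RH_{n-2+i}(\cS';\Q) \cong \RH_{n-2+i}(\Tits(F_n);\Q).\]
The last group is $\St(F_n)$ for $i=0$. It is zero for $i>0$ since $\Tits(F_n)$ has dimension $n-2$. Now apply Lemma \ref{lemma:projective}.
\end{proof}

The next two remarks are not needed for Theorem \ref{maintheorem:vanishing}.

\begin{remark}
The dual graphs occurring in $P_0$ are roses. Those occurring in $P_1$ have two vertices, with all loops at the base vertex. These are exactly the generators and relations of \cite[\S 12]{HMNP}, so Theorem \ref{theorem:resolution} recovers their presentation.
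\end{remark}

\begin{remark}
We have $P_i = 0$ for $i \geq n$. Indeed, for $i \geq 1$ a graph occurring in $P_i$ has $n+i$ edges and $i$ non-base vertices, and at most $i-1$ of its edges lie in the forest. Summing the valences of the non-base vertices gives $3i \leq (n+i)+(i-1)$, so $i \leq n-1$.
\end{remark}

\section{Proof of main theorem}
\label{section:mainproof}

\begin{proof}[Proof of Theorem \ref{maintheorem:vanishing}]
By Theorem \ref{theorem:resolution}, the groups $\HH_i(\Aut(F_n);\St(F_n))$ are the homology groups of the complex of coinvariants $(P_{\bullet})_{\Aut(F_n)}$. Lemma \ref{lemma:swap} below shows that each oriented arboreal simplex is sent to its negative by some element of $\Aut(F_n)$. Its class in the coinvariants is thus zero, as $2$ is invertible in $\Q$. These simplices span $P_{\bullet}$, so the complex of coinvariants is zero.
\end{proof}

\begin{lemma}
\label{lemma:swap}
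For every arboreal simplex $\sigma$, some element of $\Aut(F_n)$ exchanges two vertices of $\sigma$ and fixes the others.
\end{lemma}
\begin{proof}
We first find two edges of $\Gamma(\sigma)$ with the same endpoints. If $\Gamma^{\circ}(\sigma)$ is empty, then $\Gamma(\sigma)$ is a rose with $n \geq 2$ petals, and any two petals will do. Otherwise the finite forest $\Gamma^{\circ}(\sigma)$ has a vertex that meets at most one of its edges. By Lemma \ref{lemma:valence}, this vertex is joined to the base vertex by at least two edges.

Parametrize the collars of our two edges by orientation-preserving embeddings
\[c_1,c_2\colon S^2 \times [0,1] \longrightarrow M\]
that both take $S^2 \times \{0\}$ into the base piece. They then also take $S^2 \times \{1\}$ into a common piece. Define $\phi$ to be $c_2 c_1^{-1}$ on the first collar, $c_1 c_2^{-1}$ on the second, and the identity on $\partial M$ and on all other collars.

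This restricts to an orientation-preserving diffeomorphism from the boundary of each piece to itself. Each piece is the complement of finitely many balls in $S^3$, and over such a manifold every orientation-preserving diffeomorphism of the boundary extends. Indeed, any permutation of the balls is realized by an isotopy of $S^3$, and any orientation-preserving diffeomorphism of $S^2$ is isotopic to the identity. So $\phi$ extends to a diffeomorphism of $M$ that fixes $\partial M$, exchanges the two chosen spheres, and fixes the remaining spheres of $\sigma$. By (S3), the automorphism $\phi_{\ast}$ of $F_n$ acts on $\sigma$ in the same way.
\end{proof}

\end{document}
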